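# A short proof of the Caldera–González theorem on $L$-tauberian operators on $L_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caldera and González proved that five properties of $L$-tauberian operators and dispersed subspaces of $L_p$ hold exactly when $p<2$. They also showed that every infinite-dimensional dispersed subspace contains one with equi-integrable unit ball if $p>2$, and that this fails for $p=2$. We give a short, self-contained proof of the whole theorem. Beyond elementary facts, it uses only Khintchine's inequality, reflexivity of $L_r$ and Mazur's lemma.

## 1. Introduction

We work in real $L_p=L_p[0,1]$, $1\le p<\infty$. The norm of $L_p$ is written $\|\cdot\|$, and $|A|$ is the measure of $A$. We write $B_M$ for the closed unit ball of $M$ and $[x_k]$ for a closed linear span. Operators are bounded and linear, and $Y$ is a Banach space. A sequence is *disjoint* if its terms have pairwise disjoint supports. The following definitions are those used in [CG].

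- A bounded set $C\subset L_p$ is *equi-integrable* if $\|d_k\|\to0$ whenever $(d_k)$ is disjoint and $|d_k|\le |f_k|$ with $f_k\in C$.
- A closed subspace $M$ is *dispersed* if no normalized disjoint sequence satisfies $\operatorname{dist}(d_k,M)\to0$.
- $T:L_p\to Y$ is *disjointly non-singular* (DNS) if there is no normalized disjoint sequence $(d_k)$ such that $T|_{[d_k]}$ is strictly singular.
- $T:L_p\to Y$ is *$L$-tauberian* if every bounded set $C$ with $T(C)$ relatively compact is equi-integrable.

**Theorem** (Caldera–González [CG, Theorem 1.1]). *For $1\le p<\infty$ the following are equivalent.*

- **(i)** *$p<2$.*
- **(ii)** *A closed subspace $M\subset L_p$ is dispersed if and only if $B_M$ is equi-integrable.*
- **(iii)** *An operator $T:L_p\to Y$ is DNS if and only if it is $L$-tauberian.*
- **(iv)** *For every $Y$, the $L$-tauberian operators $L_p\to Y$ form an open set in the operator norm.*
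- **(v)** *An operator $T:L_p\to L_p$ is $L$-tauberian if and only if every bounded set $C$ with $T(C)$ equi-integrable is equi-integrable.*
- **(vi)** *The product of two $L$-tauberian operators on $L_p$ is $L$-tauberian.*

*Moreover:*

- **(A)** *If $p>2$, every infinite-dimensional dispersed subspace of $L_p$ contains an infinite-dimensional closed subspace with equi-integrable unit ball.*
- **(B)** *Some infinite-dimensional dispersed subspace of $L_2$ contains no infinite-dimensional subspace with equi-integrable unit ball.*

### Earlier proofs

The only proof of the full theorem known to me is the one in [CG]. It has four parts.

*The case $p<2$.* The implication (i)⇒(ii) goes back to Rosenthal [R, Theorem 13], whose proof uses absolutely summing operators. Astashkin [As] gave another approach, in Orlicz spaces. In [CG] it is deduced from a lemma of Johnson and Schechtman [JS, Lemma 1] and results of [GMM]. It is then transferred to operators by characterizing both classes through compact perturbations, which requires selecting basic sequences. Openness is taken from Bilokopytov [B].

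*The case $p\ge2$.* The counterexamples are verified separately. The one for (iv) uses complementation of Hilbertian subspaces and the gap between subspaces.

*Statement (A).* This is quoted from Haydon, Odell and Schlumprecht [HOS, Lemma 5.4], whose argument goes through martingale differences and martingale inequalities. Alspach [Al] simplified a related theorem of [HOS] using the martingale central limit theorem.

*Statement (B).* This is proved by a further construction on the unit square, verified in six claims.

### What is new

The contribution is the proof. It uses none of the results just listed, and it has three parts.

1. For $p<2$, one average over signs, applied directly to the operator, gives all of (ii)–(vi). It also gives a quantitative form of (v), namely Proposition 4(b).
2. For $p\ge2$, one family of operators refutes all of (ii)–(vi). The kernel of one of these operators already proves (B), so no second construction is needed.
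3. Statement (A) is proved without martingales. Mazur's lemma and a choice of signs give a weight $h\in L_{2p}$ and a subspace on which $f\mapsto f/h$ is bounded into $L_{2p}$. Hölder's inequality finishes the proof.

Several individual devices are classical. They are credited and proved where they occur. Apart from elementary measure theory and functional analysis, we use only two textbook facts (see [AK]). Throughout, $(\varepsilon_k)$ are independent symmetric random signs.

- **Khintchine's inequality.** For $2\le q<\infty$ there is $\kappa_q$ such that $\mathbb E\,|\sum\varepsilon_ka_k|^q\le\kappa_q^q(\sum a_k^2)^{q/2}$ for all finite real sequences $(a_k)$.
- **Reflexivity and Mazur's lemma.** A bounded sequence in $L_r$, $1<r<\infty$, has a weakly convergent subsequence. Its limit lies in the norm-closed convex hull of every tail of the sequence.

## 2. Reformulating the definitions

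Since the measure is finite, every disjoint sequence $(d_k)$ satisfies
$$
\Big|\bigcup_{k\ge m}\operatorname{supp}d_k\Big|\longrightarrow0\qquad(m\to\infty).\tag{1}
$$
In the other direction we have the gliding hump of Kadec and Pełczyński [KP].

**Lemma 1.** *Let $f_k\in L_p$ and $|A_k|\to0$. After passing to a subsequence, there are pairwise disjoint sets $A_k'\subset A_k$ with $\|f_k\chi_{A_k\setminus A_k'}\|\to0$.*

*Proof.* By absolute continuity of the integral, we can pass to a subsequence with $\|f_k\chi_{A_m}\|\le2^{-m}$ whenever $k<m$. Put $A'_k=A_k\setminus\bigcup_{m>k}A_m$. ∎

For a nonempty bounded set $C\subset L_p$ and an operator $T:L_p\to Y$, define
$$
\begin{aligned}
\eta(C)&=\lim_{\delta\downarrow0}\ \sup\{\|f\chi_A\|: f\in C,\ |A|\le\delta\},\\
\beta(T)&=\lim_{\delta\downarrow0}\ \inf\{\|Tf\|:\|f\|=1,\ |\operatorname{supp}f|\le\delta\}.
\end{aligned}
$$
Clearly $\eta(C+C')\le\eta(C)+\eta(C')$ and $|\beta(S)-\beta(T)|\le\|S-T\|$. Also, $\eta$ vanishes on finite sets, and hence on relatively compact sets. By the definition of $\eta$ and Lemma 1, there exist
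$$
f_k\in C\ \text{ and pairwise disjoint sets }A_k\ \text{ with }\ \|f_k\chi_{A_k}\|\to\eta(C).\tag{2}
$$

Part (a) of the next lemma is standard. Part (b) is known from [GMM] and [GM, Theorem 3.1].

**Lemma 2.** *(a) A bounded set $C$ is equi-integrable if and only if $\eta(C)=0$.*

*(b) The following are equivalent: $T$ is DNS; no normalized disjoint sequence satisfies $Td_k\to0$; $\beta(T)>0$.*

*Proof.* (a) If $C$ is equi-integrable, then $\eta(C)=0$ by (2). Conversely, let $\eta(C)=0$, let $(d_k)$ be disjoint, and let $|d_k|\le|f_k|$ with $f_k\in C$. Then $\|d_k\|\le\|f_k\chi_{\operatorname{supp}d_k}\|\to0$ by (1).

(b) Suppose $(d_k)$ is normalized and disjoint and $Td_k\to0$. Pass to a subsequence with $\sum\|Td_k\|<\infty$. Then $T|_{[d_k]}$ is an absolutely convergent sum of rank-one operators. It is therefore compact, and $T$ is not DNS.

Suppose $\beta(T)=0$. Take unit vectors $f_k$ with $|\operatorname{supp}f_k|\to0$ and $Tf_k\to0$. Applying Lemma 1 with $A_k=\operatorname{supp}f_k$ and normalizing, we get a normalized disjoint sequence with $Td_k\to0$.

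Finally, suppose $\beta(T)>0$. For any normalized disjoint $(d_k)$, (1) shows that $T$ is bounded below on $[d_k]_{k\ge m}$ for large $m$. So $T$ is DNS. ∎

The following consequences are immediate, for every $p$.

- **(F1)** The DNS operators form an open set, because $\beta$ is continuous.
- **(F2)** $L$-tauberian operators are DNS, because a normalized disjoint sequence is not equi-integrable.
- **(F3)** The quotient map by a dispersed subspace is DNS. The kernel of a DNS operator $T$ is dispersed, because $\|Td\|\le\|T\|\operatorname{dist}(d,\ker T)$.

## 3. The case $p<2$

Let $1\le p<2$. For a sequence $(y_k)$ in a Banach space, put
$$
\rho(y_k)=\limsup_{n\to\infty}\ n^{-1/p}\,\mathbb E\Big\|\sum_{k\le n}\varepsilon_ky_k\Big\|\in[0,\infty].
$$
This quantity is subadditive, and changing finitely many terms does not affect it. The following truncation estimate is standard; compare the proof of [LS, Lemma 3].

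**Lemma 3.** *Every bounded sequence $(g_k)$ in $L_p$ satisfies $\rho(g_k)\le\eta(\{g_k\})$.*

*Proof.* Fix $t>0$ and let $G_k=\{|g_k|>t\}$, so that $g_k^2\le t^2+g_k^2\chi_{G_k}$. Jensen's inequality and the subadditivity of $x\mapsto x^{p/2}$ give
$$
\Big(\mathbb E\Big\|\sum_{k\le n}\varepsilon_kg_k\Big\|\Big)^p
\le\int\Big(\sum_{k\le n}g_k^2\Big)^{p/2}
\le n^{p/2}t^p+\sum_{k\le n}\|g_k\chi_{G_k}\|^p .
$$
Divide by $n$. Since $p<2$, we get $\rho(g_k)\le\sup_k\|g_k\chi_{G_k}\|$. Now let $t\to\infty$. By Chebyshev's inequality $\sup_k|G_k|\to0$, and the claim follows. ∎

**Proposition 4.** *Let $T:L_p\to Y$ be DNS and let $C\subset L_p$ be bounded.*

*(a) If $T(C)$ is relatively compact, then $\eta(C)=0$.*

*(b) If $Y=L_p$, then $\beta(T)\,\eta(C)\le\eta(T(C))$.*

*Proof.* Take $f_k$ and $A_k$ as in (2). In case (a), pass to a subsequence so that $\sum\|Tf_k-y\|\le1$ for some $y\in Y$. Put $d_k=f_k\chi_{A_k}$ and $g_k=f_k-d_k$.

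We first check that $\eta(\{g_k\})=0$. This is the usual subsequence splitting argument (cf. [AK, Lemma 5.2.8]). Given $\tau>0$, choose $\delta>0$ such that $\|f\chi_A\|^p\le\eta(C)^p+\tau$ for $f\in C$ and $|A|\le2\delta$. For all large $k$ and all sets $G$ with $|G|\le\delta$,
$$
\|g_k\chi_G\|^p=\|f_k\chi_{A_k\cup G}\|^p-\|d_k\|^p\le2\tau .
$$
Finitely many terms do not affect $\eta$, so $\eta(\{g_k\})=0$. By Lemma 3, $\rho(g_k)=0$.

Next let $0<b<\beta(T)$. By (1) there is $m$ such that, for all $n\ge m$ and all choices of signs,
$$
\Big\|T\sum_{k=m}^n\varepsilon_kd_k\Big\|\ge b\,\Big\|\sum_{k=m}^n\varepsilon_kd_k\Big\|=b\Big(\sum_{k=m}^n\|d_k\|^p\Big)^{1/p}.
$$
Since $\|d_k\|\to\eta(C)$, this gives $\rho(Td_k)\ge b\,\eta(C)$. Letting $b\uparrow\beta(T)$, we obtain
$$
\beta(T)\,\eta(C)\le\rho(Td_k)\le\rho(Tf_k)+\|T\|\,\rho(g_k)=\rho(Tf_k).
$$
In case (a), $\mathbb E\|\sum_{k\le n}\varepsilon_kTf_k\|\le\sqrt n\,\|y\|+1$, so $\rho(Tf_k)=0$. In case (b), Lemma 3 gives $\rho(Tf_k)\le\eta(T(C))$. ∎

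**Proof that (i) implies (ii)–(vi).** Statement (iii) is Proposition 4(a) together with (F2). Statement (iv) follows from (iii) and (F1).

For (ii), let $M$ be dispersed. The quotient map is DNS and sends $B_M$ to $\{0\}$, so $B_M$ is equi-integrable by (iii). If $M$ is not dispersed, take a normalized disjoint $(d_k)$ and $f_k\in M$ with $\|f_k-d_k\|\to0$. Then $\|f_k\|\to1$ and $\|f_k\chi_{\operatorname{supp}d_k}\|\to1$, so $\eta(B_M)=1$.

In (v), the "only if" part follows from (F2) and Proposition 4(b). The "if" part holds because relatively compact sets are equi-integrable.

For (vi), let $S,T$ be $L$-tauberian and let $C$ be bounded with $TS(C)$ relatively compact. Then $S(C)$ is equi-integrable, and so is $C$ by (v). ∎

## 4. The case $p\ge2$, and statement (B)

The vectors $r_n+\lambda d_n$ and the operators $I-P$ and $I-D$ below come from [CG, Section 4], where [As] is credited for the subspaces. The simplification is to read everything off the single identity (3).

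Let $p\ge2$. Let $(r_n)$ be the Rademacher functions of the interval $[0,\frac12]$, extended by zero and scaled to be orthonormal in $L_2$. Let $(d_n)$ be a normalized disjoint sequence in $L_p$ supported in $(\frac12,1]$. Writing $\langle f,g\rangle=\int fg$, define
$$
Pf=\sum_n\langle f,r_n\rangle r_n,\qquad Df=\sum_n\langle f,r_n\rangle d_n .
$$
The coefficient sequence has $\ell_2$-norm at most $\|f\|_2\le\|f\|$. Its $\ell_p$-norm is no larger, so $D$ is bounded on $L_p$. By Khintchine's inequality, $P$ is bounded from $L_p$ into $L_{2p}$. Since $\langle d_m,r_n\rangle=0$ for all $m,n$, we have $PD=D^2=0$. For $\lambda>0$ put
$$
T_\lambda=(I-P)(I-\lambda D)=I-P-\lambda D .\tag{3}
$$

*Both factors are $L$-tauberian.* Let $C$ be bounded. Hölder's inequality gives $\|\chi_APf\|\le|A|^{1/(2p)}\|Pf\|_{2p}$, so $\eta(P(C))=0$. Since $C\subset(I-P)(C)+P(C)$, we get $\eta(C)\le\eta((I-P)(C))$, which settles $I-P$. The operator $I-\lambda D$ has inverse $I+\lambda D$, so it pulls relatively compact sets back to relatively compact sets.

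*The product is not $L$-tauberian.* The kernel $M_\lambda$ of $T_\lambda$ contains the bounded sequence $(r_n+\lambda d_n)$, and $|r_n+\lambda d_n|\ge\lambda|d_n|$. So $B_{M_\lambda}$ is not equi-integrable, although $T_\lambda$ maps it to $\{0\}$.

**Proof that (ii)–(vi) fail.** We have just refuted (vi). The $L$-tauberian operator $I-D$ maps the non-equi-integrable set $\{r_n+d_n\}$ onto the equi-integrable set $\{r_n\}$, so (v) fails. Since $T_\lambda\to I-P$ as $\lambda\to0$, (iv) fails. By (F2) and (F1), $T_\lambda$ is DNS for small $\lambda>0$, so (iii) fails. For such $\lambda$ the kernel $M_\lambda$ is dispersed by (F3), so (ii) fails. ∎

This proves the equivalence of (i)–(vi).

**Proof of (B).** Let $p=2$, and fix $\lambda>0$ for which the infinite-dimensional space $M_\lambda$ is dispersed. Every $f\in M_\lambda$ satisfies $f=Pf+\lambda Df$. Here $Pf$ and $Df$ are disjoint and, because $p=2$, have the same norm.

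Let $N\subset M_\lambda$ be any infinite-dimensional subspace, and let $E_m=\bigcup_{n\ge m}\operatorname{supp}d_n$. For each $m$ there is a unit vector $f\in N$ orthogonal to $r_1,\dots,r_{m-1}$. It satisfies
$$
\|f\chi_{E_m}\|=\|\lambda Df\|=\frac{\lambda}{\sqrt{1+\lambda^2}} .
$$
Since $|E_m|\to0$, we conclude that $\eta(B_N)>0$. ∎

**Remark.** The same example gives the quantitative refinement of (B) in [CG, Theorem 4.17], which is not needed for the Theorem. Let $p=2$. The spaces $M_\lambda=[r_n+\lambda d_n]$ are carried onto one another by multiplying by positive constants on $(\frac12,1]$, so all of them are dispersed. If $(x_j)$ is normalized, weakly null and equi-integrable, then
$$
\sum_n\langle x_j,d_n\rangle^2\le\sum_{n<m}\langle x_j,d_n\rangle^2+\|x_j\chi_{E_m}\|^2
$$
for every $m$, so the left side tends to $0$. The orthogonal projection of $x_j$ onto $M_\lambda$ therefore has squared norm $(1+\lambda^2)^{-1}\sum_n\langle x_j,r_n\rangle^2+o(1)$. Hence $\liminf_j\operatorname{dist}(x_j,M_\lambda)\ge\lambda/\sqrt{1+\lambda^2}$, with equality for $x_j=r_j$. This constant takes every value in $(0,1)$.

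## 5. The case $p>2$: statement (A)

We need the classical upper $\ell_2$-estimate for weakly null sequences (cf. [KP]). We prove it by the method of Banach and Saks [BS].

**Lemma 5.** *Let $2<q<\infty$. Every weakly null sequence in the unit ball of $L_q$ has a subsequence $(v_j)$ such that $\|\sum c_jv_j\|_q\le(q+1)(\sum c_j^2)^{1/2}$ for all finite real sequences $(c_j)$.*

*Proof.* Suppose $v_1,\dots,v_{j-1}$ have been chosen. The functions $|s|^{q-2}s$, where $s=\sum_{i<j}c_iv_i$ and $|c_i|\le1$, form a norm-compact subset of $L_{q/(q-1)}$. So we can choose a later term $v_j$ with $|\langle |s|^{q-2}s,v_j\rangle|\le2^{-j}$ for all these $s$.

Now let $\sum_{j\le n}c_j^2=1$. Put $s_j=\sum_{i\le j}c_iv_i$, with $s_0=0$, and $R=\max_{j\le n}\|s_j\|_q$. For real $a,b$, Taylor's formula gives
$$
|b|^q-|a|^q\le q|a|^{q-2}a\,(b-a)+\tfrac{q^2}{2}\big(|a|^{q-2}+|b|^{q-2}\big)(b-a)^2 .
$$
Take $a=s_{j-1}$ and $b=s_j$, integrate, and apply Hölder's inequality to the last term:
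$$
\|s_j\|_q^q-\|s_{j-1}\|_q^q\le q\,2^{-j}+q^2R^{q-2}c_j^2 .
$$
Summing gives $R^q\le q+q^2R^{q-2}$. So either $R\le1$ or $R^2\le q+q^2$, and in both cases $R\le q+1$. ∎

**Proof of (A).** Let $p>2$ and let $M\subset L_p$ be infinite-dimensional and dispersed. Step 1 is the argument of [KP]. The device in Step 2 of taking convex combinations of squares appears, for Haar square functions, in [LS, Lemma 2] and the work cited there.

*Step 1: the $L_p$ and $L_2$ norms are equivalent on $M$.* Otherwise there are $f_k\in M$ with $\|f_k\|=1$ and $\|f_k\|_2\le k^{-2}$. The sets $A_k=\{|f_k|>1/k\}$ satisfy $|A_k|\le k^{-2}$ and $\|f_k-f_k\chi_{A_k}\|\le1/k$. By Lemma 1, along a subsequence there are disjoint $d_k$ with $\|f_k-d_k\|\to0$. Normalizing the $d_k$ contradicts dispersedness.

Thus $M$ contains a sequence $(e_k)$ that is orthonormal in $L_2$ and bounded in $L_p$.

*Step 2: the weight.* The sequence $(e_k^2)$ is bounded in $L_{p/2}$, which is reflexive because $p>2$. By Mazur's lemma there are $w\in L_{p/2}$, pairwise disjoint finite sets $I_j\subset\mathbb N$, and scalars $a_k$ with $\sum_{k\in I_j}a_k^2=1$, such that
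$$
w_j=\sum_{k\in I_j}a_k^2e_k^2\qquad\text{satisfies}\qquad\|w_j-w\|_{p/2}\le2^{-j}.
$$
Put
$$
h=\Big(1+|w|+\sum_j|w_j-w|\Big)^{1/4}.
$$
Then $h\in L_{2p}$, $h\ge1$, and $w_j\le h^4$ for every $j$.

*Step 3: the signs.* Khintchine's inequality, applied at each point of $[0,1]$, gives
$$
\mathbb E\int\Big|\frac1h\sum_{k\in I_j}\varepsilon_ka_ke_k\Big|^{2p}
\le\kappa_{2p}^{2p}\int\frac{w_j^{\,p}}{h^{2p}}
\le\kappa_{2p}^{2p}\int h^{2p}.
$$
So for each $j$ some choice of signs gives a vector $u_j=\sum_{k\in I_j}\pm a_ke_k\in M$ with $\|u_j/h\|_{2p}\le\kappa_{2p}\|h\|_{2p}$.

The $u_j$ are orthonormal in $L_2$. Hence $\langle u_j/h,\varphi\rangle=\langle u_j,\varphi/h\rangle\to0$ for every $\varphi\in L_\infty$. Since $L_\infty$ is dense in the dual of $L_{2p}$, the bounded sequence $(u_j/h)$ is weakly null in $L_{2p}$.

*Step 4: conclusion.* Apply Lemma 5 with $q=2p$ to a multiple of $(u_j/h)$. After passing to a subsequence, there is $K$ such that every finite sum $f=\sum c_ju_j$ satisfies
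$$
\|f/h\|_{2p}\le K\Big(\sum c_j^2\Big)^{1/2}=K\|f\|_2\le K\|f\| .
$$
By Hölder's inequality, for every measurable set $A$,
$$
\|f\chi_A\|\le\|f/h\|_{2p}\,\|h\chi_A\|_{2p}\le K\,\|h\chi_A\|_{2p}\,\|f\| .
$$
The inequality between the outer terms extends by continuity to the infinite-dimensional closed subspace $N=[u_j]\subset M$. Since $\|h\chi_A\|_{2p}\to0$ as $|A|\to0$, we have $\eta(B_N)=0$. ∎

This completes the proof of the Theorem.
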